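\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}

\title{A Short Proof of the Error Asymptotics of the Euler Scheme
for Fractional Stochastic Delay Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the Euler-Maruyama scheme for delay equations perturbed by an additive fractional Brownian motion of index $H\in(0,1)$. Sauri showed that its strong order is at least $\min\{H+\frac12,3H,1\}$, identified the limit of the error for $H\geq1/2$, and obtained the order $H+\frac12$ for smooth delays when $H>1/2$. We derive these results from one bound on the trapezoidal rule, which is proved with the chain rule and a discrete martingale. No Malliavin calculus, rough path theory or sewing lemma is needed. The argument gives the better order $\min\{H+\frac12,1\}$, and does so for every Lipschitz drift.
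\end{abstract}

\section{Introduction}

\subsection*{Overview}

The subject of this paper is the Euler approximation of the stochastic delay differential equation
\begin{equation}\label{sdde}
X_t=\begin{cases}
x_0(0)+\int_0^t\int_{[0,\tau]}b(X_{s-r})\,\eta(\dd r)\,\dd s+B_t, & t\geq0,\\
x_0(t), & -\tau\leq t<0.
\end{cases}
\end{equation}
Here $\tau>0$, the delay $\eta$ is a finite signed measure, the initial path $x_0$ is deterministic, and $B$ is a real fractional Brownian motion (fBm) of index $H\in(0,1)$. Such equations combine memory with rough paths, which is why they have been proposed as models of volatility in \cite{Sauri}.

With step size $\Delta_n$, each step of the scheme makes an error of order $\Delta_n^{1+H}$. Adding absolute values gives only the rate $\Delta_n^{H}$, so the problem is to find the cancellation between different steps. We exhibit it through an explicit martingale.

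\subsection*{Related work}

The theorems we reprove are due to Sauri \cite[Theorems 1--3]{Sauri}. The proofs there expand $b$, write the resulting weighted sums as Skorohod integrals plus trace terms, and estimate these through the Malliavin derivative of $X$. The rough case, the non-rough case and the smooth delay each require their own estimates.

More is known without delay. For $H>1/2$ the limit of the error appears in \cite{HLN}. For $H\in(1/3,1/2)$, Huang and Wang \cite{HW} obtained the order $2H$. For $H<1/2$ and sufficiently smooth drifts, Liu \cite{Liu} proved that the exact order is $H+1/2$, using Malliavin calculus and rough paths. Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} treated bounded H\"older drifts by means of L\^e's stochastic sewing lemma \cite{Le}. The work closest to ours is that of Moritoki \cite{Moritoki}. For Lipschitz drifts on $\mathbb{R}^d$, it uses a shifted stochastic sewing lemma to reach the order $1$ if $H>1/2$, and $H+1/2-\varepsilon$ if $H\leq1/2$. It covers neither delays nor limit theorems. For recent limit theorems with additive semimartingale noise, see \cite{Hirokane}.

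Several of our ingredients are borrowed. Freezing the drift, using the conditional Gaussian law of $B$, and splitting a sum into a martingale and its compensator are standard in the sewing literature \cite{Le,BDG,Moritoki}. Correcting a sum by the conditional expectation of its future is Gordin's method \cite{Gordin}. It can be seen as a discrete form of the It\^o-Tanaka trick, a version of which for fBm is given in \cite{CDR}. The comparison of Riemann sums with the trapezoidal rule, and the associated limit theorem for semimartingales, are classical; see \cite{Rootzen}, \cite[Chapter 6]{JP} and \cite{Altmeyer}. The separation of a bias caused by rounding the delay comes from \cite{Sauri}.

\subsection*{Main contributions}

Our main contribution is a short proof of all three theorems of \cite{Sauri}. It rests on the following observation. Given the noise up to a grid point, the expected trapezoidal error for $b(x+B)$ over the \emph{whole remaining interval} is of order $\Delta_n^{1+H}$, which is the order of a single step. Gordin's correction is therefore no larger than the terms it corrects, and one application of Burkholder's inequality gives the rate $\Delta_n^{H+1/2}$. In contrast with sewing, this argument uses only the grid of the scheme, and it is the same for every $H$.

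It also gives more. If $b$ and $x_0$ are Lipschitz, the Euler scheme $X^n$ satisfies
\[
\E\Big(\sup_{0\leq t\leq T}|X_t-X^n_t|^p\Big)^{1/p}\leq C\Delta_n^{\min\{H+\frac12,1\}},\qquad H\in(0,1).
\]
This has two consequences.
\begin{enumerate}
\item The exponent $3H$ in \cite{Sauri} can be dropped. For $H<1/2$ this is the upper bound conjectured there for infinitely differentiable drifts.
\item For scalar equations, the loss of $\varepsilon$ in \cite{Moritoki} is unnecessary.
\end{enumerate}

\subsection*{Structure of the paper}

Section \ref{sec:prelim} fixes the notation and collects basic facts on \eqref{sdde} and on the trapezoidal rule. Section \ref{sec:euler} defines the scheme and states the theorems. Their proofs occupy Section \ref{sec:proofs}, and use no result from the papers cited above.

\section{Preliminaries and basic results}\label{sec:prelim}

\subsection{Notation and fractional Brownian motion}

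We fix a horizon $T$, which we may take to be a positive multiple of $\tau$. Put
\[
\Delta=\Delta_n:=\tau/n,\qquad K:=T/\Delta,\qquad t_j:=j\Delta\quad(j\in\mathbb{Z}),\qquad \T(s):=\lfloor s/\Delta\rfloor\Delta\quad(s\in\mathbb{R}).
\]
The intervals $[t_j,t_{j+1}]$ are called cells. For a function $g$ on an interval, $|g|_\infty$ is its uniform norm and $\osc_\Delta(g):=\sup_{|t-s|\leq\Delta}|g_t-g_s|$. The norm of $L^p(\Omega,\F,\mathbb{P})$, $1\leq p<\infty$, is $\|\cdot\|_p$. Both $|x|\lesssim y$ and $x=\mathrm{O}(y)$ mean that $|x|\leq Cy$ for a non-random constant $C$ that depends neither on $n$ nor on the time variables.

Continuous processes $V^n$ converge $\F$-\emph{stably} in $\cC([0,T])$ to a process $V$, defined on an extension of the probability space, if $\E[\zeta F(V^n)]\to\E[\zeta F(V)]$ for all bounded $\F$-measurable $\zeta$ and all bounded continuous $F:\cC([0,T])\to\mathbb{R}$.

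Let $W$ be a two-sided Wiener process and $\beta:=H-1/2$. As in \cite{Sauri}, we take
\begin{equation}\label{mvn}
B_t=\int_{-\infty}^t\big[(t-z)^\beta-(-z)_+^\beta\big]\,\dd W_z,\qquad t\geq0,
\end{equation}
where $x_+^\beta:=x^\beta\mathbf{1}_{x>0}$. Thus $B=W$ if $H=1/2$. Let $\F_t$ be the completed $\sigma$-field generated by the increments of $W$ up to time $t$, and write $\E_t:=\E[\,\cdot\mid\F_t]$. We have $\|B_t-B_s\|_p\lesssim|t-s|^H$. By Kolmogorov's criterion, the $H/2$-H\"older norm of $B$ on $[0,T]$ has moments of all orders.

\subsection{The solution and its linearization}\label{sub:solution}

\emph{Throughout the paper, $b:\mathbb{R}\to\mathbb{R}$ and $x_0:[-\tau,0]\to\mathbb{R}$ are Lipschitz.} We write $b'$ for a bounded Borel version of the derivative of $b$.

Pathwise Picard iteration gives a unique continuous adapted solution of \eqref{sdde} on $[-\tau,T]$. By Gronwall's inequality, $X$ is a continuous function of the path $B$ in the uniform norm, and $|X|_\infty\lesssim1+|B|_\infty$. Set
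\[
Y:=b(X)\ \text{ on }[-\tau,T],\qquad A:=X-B\ \text{ on }[0,T],\qquad w_n:=\osc_\Delta(X).
\]
Then $A'_t=\int_{[0,\tau]}Y_{t-r}\,\eta(\dd r)$, so $|Y|_\infty$ and $|A'|_\infty$ have moments of all orders. It follows that, for every $p$,
\begin{equation}\label{apriori}
\|X_t-X_s\|_p\lesssim|t-s|^H,\qquad \|A'_t-A'_s\|_p\lesssim|t-s|^H,\qquad \|w_n\|_p\lesssim\Delta^{H/2}.
\end{equation}

The rest of this subsection is needed only for the limit theorems, where $b'$ is also Lipschitz. For a bounded Borel function $y$ on $[0,T]$, let
\[
(\Lambda y)_t:=\int_0^t\int_{[0,s]}b'(X_{s-r})\,y_{s-r}\,\eta(\dd r)\,\dd s .
\]
By induction, $|(\Lambda^ky)_t|\leq|y|_\infty(Ct)^k/k!$. Hence, for bounded Borel $g$, the linear delay equation $y=\Lambda y+g$ has the unique bounded solution
\begin{equation}\label{Uop}
\cU(g):=\sum_{k\geq0}\Lambda^kg,\qquad\text{and}\qquad|\cU(g)|_\infty\lesssim|g|_\infty .
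\end{equation}
The series also shows that $\cU(g)$ is a continuous function of $(X,g)$ in the uniform norm. The \emph{differential resolvent} is the solution of $R(\cdot,s)=\Lambda R(\cdot,s)+\mathbf{1}_{[s,T]}$, that is, $R(\cdot,s)=\cU(\mathbf{1}_{[s,T]})$. It vanishes on $[0,s)$. If $g$ is Lipschitz and $g_0=0$, then $g=\int_0^T\mathbf{1}_{[s,T]}\,g'_s\,\dd s$, and Fubini's theorem gives
\begin{equation}\label{voc}
\cU(g)_t=\int_0^tR(t,s)\,g'_s\,\dd s .
\end{equation}

\subsection{The trapezoidal rule}

For grid points $u\leq v$ and a bounded Borel function $g$ on $[u,v]$, the error of the trapezoidal rule is
\begin{equation}\label{Qdef}
Q_{u,v}(g):=\int_u^v(g_s-g_{\T(s)})\,\dd s-\frac{\Delta}{2}(g_v-g_u).
\end{equation}
It is linear in $g$, additive over adjacent intervals, and zero for affine $g$. Thus, for a measurable process $g$ and any affine function $\ell$ with random coefficients,
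\begin{equation}\label{Q0}
\|Q_{u,u+\Delta}(g)\|_p\leq2\Delta\sup_{u\leq s\leq u+\Delta}\|g_s-\ell_s\|_p .
\end{equation}
If $g$ has $\cC^2$ paths, choosing for $\ell$ the tangent at $u$ gives
\begin{equation}\label{Q2}
\|Q_{u,u+\Delta}(g)\|_p\leq\Delta^3\sup_{u\leq s\leq u+\Delta}\|g''_s\|_p .
\end{equation}
We will also use the sawtooth function $\chi_n(s):=\frac12-(s-\T(s))/\Delta$. It is bounded by $1/2$ and has mean zero on every cell. So, for continuous $g$ on $[0,t]$ with $t\leq T$,
\begin{equation}\label{saw}
\Big|\int_0^t\chi_n(s)g_s\,\dd s\Big|\leq T\osc_\Delta(g)+\Delta|g|_\infty .
\end{equation}

The next lemma is the observation announced in the introduction. It is proved in Subsection \ref{sub:fund}.

\begin{lemma}\label{lem:future}
Let $\alpha\in\{0,1\}$, and let $f$ be a Borel function such that $|f(x)-f(y)|\leq L|x-y|^\alpha$ for $x\neq y$. For every grid point $u\in[0,T]$, every integrable $\F_u$-measurable $\xi$ and every $p\geq1$,
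\[
\big\|\E_u\,Q_{u,T}\big(f(\xi+B)\big)\big\|_p\leq CL\,\Delta^{1+\alpha H},
\]
where $C$ depends only on $H$ and $p$.
\end{lemma}

\section{The Euler-Maruyama method}\label{sec:euler}

The scheme is given by $X^n=x_0$ on $[-\tau,0]$ and
\begin{equation}\label{scheme}
X^n_t=x_0(0)+\int_0^t\int_{[0,\tau]}b\big(X^n_{\T(s)-\T(r)}\big)\,\eta(\dd r)\,\dd s+B_t,\qquad 0\leq t\leq T.
\end{equation}
Its error is $U^n:=X-X^n$. The limit theorems involve the processes
\begin{align*}
N_t&:=\frac12\int_{[0,\tau]}\big[b(X_{t-r})-b(X_{-r})\big]\,\eta(\dd r),\\
\mathfrak{B}^n_t&:=\int_0^t\int_{[0,\tau]}R(t,s)\big[b(X_{s-r})-b(X_{s-\T(r)})\big]\,\eta(\dd r)\,\dd s .
\end{align*}
In the statements below $T$ and $p\geq1$ are arbitrary, and $C$ does not depend on $n$.

\begin{theorem}[The non-rough case]\label{thm:nonrough}
Let $H\geq1/2$. Then
\begin{equation}\label{rate1}
\big\||U^n|_\infty\big\|_p\leq C\Delta_n .
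\end{equation}
Assume moreover that $x_0\in\cC^1$, and that $b\in\cC^2$ with $b'$ and $b''$ bounded.
\begin{enumerate}
\item If $H>1/2$, then $\big|\Delta_n^{-1}(U^n-\mathfrak{B}^n)-\cU(N)\big|_\infty\to0$ in $L^p$, hence in probability.
\item If $H=1/2$, then $\Delta_n^{-1}(U^n-\mathfrak{B}^n)$ converges $\F$-stably in $\cC([0,T])$ to $\cU(N+\tilde N)$. Here
\[
\tilde N_t:=\frac1{\sqrt{12}}\int_{[0,t\wedge\tau]}\int_0^{t-r}b'(X_s)\,\dd\tilde W_s\,\eta(\dd r),
\]
and $\tilde W$ is a Brownian motion on an extension of the probability space, independent of $\F$.
\end{enumerate}
\end{theorem}

The bias $\mathfrak{B}^n$ comes from rounding the delay. If $\eta$ has a continuous density, it cancels $\Delta_n\cU(N)$ to first order (see Remark \ref{rem:bias}). With a little more regularity one gets a faster rate.

\begin{theorem}[The non-rough case with a smooth delay]\label{thm:smooth}
Let $H>1/2$. Assume that $x_0\in\cC^2$, that $b\in\cC^2$ with $b'$ and $b''$ bounded, and that $\eta$ has a Lipschitz density on $[0,\tau]$. Then
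\[
\big\||U^n|_\infty\big\|_p\leq C\Delta_n^{H+1/2}.
\]
\end{theorem}

For rough noise, the standing Lipschitz assumptions suffice.

\begin{theorem}[The rough case]\label{thm:rough}
Let $0<H<1/2$. Then
\[
\big\||U^n|_\infty\big\|_p\leq C\Delta_n^{H+1/2}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1--3 of \cite{Sauri}. There the supremum over $t$ is outside the expectation, \eqref{rate1} is proved for $b\in\cC^2$, and the rough case requires $b\in\cC^3$ and has the exponent $\min\{3H,H+1/2\}$. The integrator $\eta(\dd r)$ in $\tilde N$ is omitted in the statement of \cite[Theorem 1]{Sauri}, but appears in its proof. By \cite{Liu}, the exponent in Theorem \ref{thm:rough} cannot be improved in general, even without delay.
\end{remark}

\section{Proofs}\label{sec:proofs}

From now on, all integrals against $\eta$ are over $[0,\tau]$.

\subsection{A basic decomposition of the error}

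This step is pathwise. Abbreviate $\nu=\nu(s,r):=\T(s)-\T(r)$, and note that $-\tau\leq\nu\leq s$ and $|\nu-(s-r)|\leq\Delta$. Subtracting \eqref{scheme} from \eqref{sdde} gives
\begin{equation}\label{erroreq}
U^n_t=N^n_t+\int_0^t\!\int\big[b(X_\nu)-b(X^n_\nu)\big]\,\eta(\dd r)\,\dd s,
\qquad N^n_t:=\int_0^t\!\int(Y_{s-r}-Y_\nu)\,\eta(\dd r)\,\dd s .
\end{equation}
Since $U^n=0$ on $[-\tau,0]$, Gronwall's inequality for $t\mapsto\sup_{s\leq t}|U^n_s|$ yields
\begin{equation}\label{gronwall}
|U^n|_\infty\lesssim|N^n|_\infty .
\end{equation}
To describe $N^n$, we introduce
\begin{align*}
S^n_t&:=\int Q_{0,(\T(t)-\T(r))^+}(Y)\,\eta(\dd r),&
D^n_t&:=\int_0^t\!\int(Y_{s-r}-Y_{s-\T(r)})\,\eta(\dd r)\,\dd s,\\
P^n_t&:=\int\chi_n(r)(Y_{t-r}-Y_{-r})\,\eta(\dd r),&
\varepsilon_n&:=\sum_{j=-n}^{-1}\big|Q_{t_j,t_{j+1}}(b\circ x_0)\big| .
\end{align*}
The number $\varepsilon_n$ is the contribution of the initial path. Using \eqref{Q0} with a constant or a tangent for $\ell$, we find
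\begin{equation}\label{initial}
\varepsilon_n=\mathrm{O}(\Delta)\ \text{ always},\qquad
\varepsilon_n=\mathrm{o}(\Delta)\ \text{ if }b\circ x_0\in\cC^1,\qquad
\varepsilon_n=\mathrm{O}(\Delta^2)\ \text{ if }b\circ x_0\in\cC^2 .
\end{equation}

\begin{lemma}\label{lem:decomp}
Uniformly on $[0,T]$,
\begin{align}
N^n-D^n&=\Delta N+S^n+\mathrm{O}(\Delta w_n+\varepsilon_n),\label{dec1}\\
D^n&=-\Delta N+\Delta P^n+\mathrm{O}(\Delta w_n).\label{dec2}
\end{align}
\end{lemma}

\begin{proof}
Fix $r$ and put $\bar r:=\T(r)$. Since $\T(s)-\bar r=\T(s-\bar r)$, definition \eqref{Qdef} gives
\[
\int_0^{\T(t)}(Y_{s-\bar r}-Y_{\T(s)-\bar r})\,\dd s=Q_{-\bar r,\T(t)-\bar r}(Y)+\frac\Delta2\big(Y_{\T(t)-\bar r}-Y_{-\bar r}\big).
\]
Extending the integral to $[0,t]$ costs $\mathrm{O}(\Delta w_n)$, and so does replacing the last bracket by $Y_{t-r}-Y_{-r}$. Discarding from $Q$ the cells to the left of $0$ costs at most $\varepsilon_n$. Integration against $\eta$ proves \eqref{dec1}. Next,
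\[
\int_0^t(Y_{s-r}-Y_{s-\bar r})\,\dd s=-\int_{\bar r}^r(Y_{t-z}-Y_{-z})\,\dd z=-(r-\bar r)(Y_{t-r}-Y_{-r})+\mathrm{O}(\Delta w_n).
\]
As $-(r-\bar r)=\Delta(\chi_n(r)-\frac12)$, integration against $\eta$ proves \eqref{dec2}.
\end{proof}

Adding \eqref{dec1} and \eqref{dec2} and using \eqref{gronwall}, we arrive at
\begin{equation}\label{master}
|U^n|_\infty\lesssim|S^n|_\infty+\Delta|P^n|_\infty+\Delta w_n+\varepsilon_n .
\end{equation}

\subsection{The core term $S^n$}

\begin{proposition}\label{prop:core}
Let $H\in(0,1)$. Take $\alpha=1$ if $b'$ is Lipschitz, and $\alpha=0$ otherwise. Then, for all $p\geq1$,
\[
\big\||S^n|_\infty\big\|_p\lesssim\Big\|\max_{0\leq k\leq K}|Q_{0,t_k}(Y)|\Big\|_p\lesssim\Delta^{H+1/2}+\Delta^{1+\alpha H}.
\]
\end{proposition}

\begin{proof}
The first inequality holds because $\eta$ is finite. For the second we may assume $p\geq2$. Define
\[
G_j:=\E_{t_j}Q_{t_j,T}\big(b(A_{t_j}+B)\big),\qquad d_j:=Q_{t_j,t_{j+1}}(Y)+G_{j+1}-G_j .
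\]
So $G_j$ predicts the remaining trapezoidal error when the drift is switched off at time $t_j$, and $d_j$ is $\F_{t_{j+1}}$-measurable. We claim that
\begin{equation}\label{claims}
\|G_j\|_p+\|d_j\|_p\lesssim\Delta^{1+H},\qquad\|\E_{t_j}d_j\|_p\lesssim\Delta^{2+\alpha H}.
\end{equation}
Granting this, we telescope:
\[
Q_{0,t_k}(Y)=G_0-G_k+\sum_{j<k}(d_j-\E_{t_j}d_j)+\sum_{j<k}\E_{t_j}d_j .
\]
The first sum is a martingale, and $\max_k|G_k|\leq(\sum_jG_j^2)^{1/2}$. The Burkholder-Davis-Gundy inequality and Minkowski's inequality in $L^{p/2}$ therefore give
\begin{align*}
\Big\|\max_k|Q_{0,t_k}(Y)|\Big\|_p
&\lesssim\Big(\sum_{j\leq K}\|G_j\|_p^2\Big)^{1/2}+\Big(\sum_{j<K}\|d_j\|_p^2\Big)^{1/2}+\sum_{j<K}\|\E_{t_j}d_j\|_p\\
&\lesssim K^{1/2}\Delta^{1+H}+K\Delta^{2+\alpha H}.
\end{align*}
This is the assertion, because $K=T/\Delta$.

It remains to check \eqref{claims}. Lemma \ref{lem:future} for the Lipschitz function $b$ bounds $G_j$. Estimates \eqref{Q0}, with $\ell=Y_{t_j}$, and \eqref{apriori} bound $Q_{t_j,t_{j+1}}(Y)$. This proves the first claim.

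For the second, write $u=t_j$ and $v=t_{j+1}$. Splitting $G_j$ at $v$ and using the tower property, we get $\E_ud_j=\E_u(I_1+I_2)$, where
\[
I_1:=Q_{u,v}\big(b(A+B)-b(A_u+B)\big),\qquad I_2:=\E_vQ_{v,T}\big(b(A_v+B)-b(A_u+B)\big).
\]
For $z\in[u,v]$ put $\xi^\theta_z:=A_u+\theta(A_z-A_u)$, so that
\begin{equation}\label{ftc}
b(A_z+B_s)-b(A_u+B_s)=(A_z-A_u)\int_0^1b'(\xi_z^\theta+B_s)\,\dd\theta .
\end{equation}
For $I_1$, take $z=s\in[u,v]$. By \eqref{apriori} and the choice of $\alpha$,
\[
\|A_s-A_u-A'_u(s-u)\|_{2p}\lesssim\Delta^{1+H},\qquad\|b'(\xi^\theta_s+B_s)-b'(X_u)\|_{2p}\lesssim\Delta^{\alpha H}.
\]
Thus \eqref{ftc} differs from the affine function $\ell_s=A'_ub'(X_u)(s-u)$ by $\mathrm{O}(\Delta^{1+\alpha H})$ in $L^p$, and \eqref{Q0} gives $\|I_1\|_p\lesssim\Delta^{2+\alpha H}$. For $I_2$, take $z=v$. Both $A_v-A_u$ and $\xi_v^\theta$ are $\F_v$-measurable, so Lemma \ref{lem:future} for $f=b'$ gives
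\[
\|I_2\|_p\leq\|A_v-A_u\|_{2p}\sup_{0\leq\theta\leq1}\big\|\E_vQ_{v,T}\big(b'(\xi_v^\theta+B)\big)\big\|_{2p}\lesssim\Delta\cdot\Delta^{1+\alpha H}.\qedhere
\]
\end{proof}

\subsection{Proof of the rates of convergence}

\begin{proof}[Proof of \eqref{rate1} and of Theorem \ref{thm:rough}]
We have $|P^n|_\infty\lesssim|Y|_\infty$. By \eqref{apriori} and \eqref{initial}, the last three terms of \eqref{master} are therefore $\mathrm{O}(\Delta)$ in $L^p$. Proposition \ref{prop:core} now gives $\||U^n|_\infty\|_p\lesssim\Delta^{H+1/2}+\Delta$ for every $H\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $f_\eta$ be the density of $\eta$. Applying \eqref{saw} on $[0,\tau]$ to the function $r\mapsto(Y_{t-r}-Y_{-r})f_\eta(r)$, we obtain
\begin{equation}\label{Pn}
|P^n|_\infty\lesssim w_n+|Y|_\infty\big(\osc_\Delta(f_\eta)+\Delta\big).
\end{equation}
As $f_\eta$ is Lipschitz, this is $\mathrm{O}(\Delta^{H/2})$ in $L^p$. Then \eqref{master}, \eqref{apriori}, \eqref{initial} and Proposition \ref{prop:core} with $\alpha=1$ give
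\[
\big\||U^n|_\infty\big\|_p\lesssim\Delta^{H+1/2}+\Delta^{1+H}+\Delta^{1+H/2}+\Delta^2 .
\]
The first exponent is the smallest, because $H<1$.
\end{proof}

\subsection{Proof of the limit theorems}

\begin{proof}[Proof of parts 1 and 2 of Theorem \ref{thm:nonrough}]
By \eqref{erroreq}, we have $U^n=\Lambda U^n+N^n+\varrho^n$, where
\[
\varrho^n_t:=\int_0^t\!\int\big[b(X_\nu)-b(X^n_\nu)-b'(X_{s-r})U^n_{s-r}\big]\,\eta(\dd r)\,\dd s .
\]
The integrand equals
\[
\big[b(X_\nu)-b(X^n_\nu)-b'(X_\nu)U^n_\nu\big]+\big[b'(X_\nu)-b'(X_{s-r})\big]U^n_\nu+b'(X_{s-r})\big[U^n_\nu-U^n_{s-r}\big].
\]
Equation \eqref{erroreq} also shows that $U^n$ is Lipschitz on $[-\tau,T]$ with constant $\mathrm{O}(w_n+|U^n|_\infty)$. Hence
\[
|\varrho^n|_\infty\lesssim|U^n|_\infty^2+w_n|U^n|_\infty+\Delta\big(w_n+|U^n|_\infty\big),
\]
which is $\mathrm{o}(\Delta)$ in $L^p$ by \eqref{rate1} and \eqref{apriori}. Now $U^n=\cU(N^n+\varrho^n)$, and $\mathfrak{B}^n=\cU(D^n)$ by \eqref{voc}. Using \eqref{dec1}, \eqref{initial} and \eqref{Uop}, we conclude that
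\begin{equation}\label{expansion}
V^n:=\Delta^{-1}(U^n-\mathfrak{B}^n)=\cU\big(N+\Delta^{-1}S^n\big)+e^n,\qquad\big\||e^n|_\infty\big\|_p\to0 .
\end{equation}

\textbf{The case $H>1/2$.} Proposition \ref{prop:core} with $\alpha=1$ shows that $\Delta^{-1}|S^n|_\infty\to0$ in $L^p$. Together with \eqref{Uop}, this proves part 1.

\textbf{The case $H=1/2$.} Here $W$ stands for its restriction to $[0,T]$, and $\Rightarrow$ for weak convergence in the uniform topology. By It\^o's formula, $\dd Y_s=h_s\,\dd W_s+c_s\,\dd s$ with the continuous processes $h:=b'(X)$ and $c:=b'(X)A'+\frac12b''(X)$. Integration by parts on each cell gives
\[
\Delta^{-1}Q_{0,t_k}(Y)=Z^n_{t_k},\qquad Z^n_t:=\int_0^t\chi_n(s)\,\dd Y_s=\int_0^th_s\,\dd W^n_s+\int_0^t\chi_n(s)c_s\,\dd s,
\]
where $W^n:=\int_0^\cdot\chi_n\,\dd W$. The last integral tends to $0$ uniformly, by \eqref{saw}.

The pair $(W,W^n)$ is centered Gaussian, and it is tight by Kolmogorov's criterion since $|\chi_n|\leq1/2$. Its covariances converge, because $\int_0^t\chi_n\,\dd s\to0$ and $\int_0^t\chi_n^2\,\dd s\to t/12$. Thus $(W,W^n)\Rightarrow(W,W^\infty)$, where $W^\infty:=\tilde W/\sqrt{12}$.

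Put $h^m_s:=h_{\lfloor ms\rfloor/m}$. For fixed $m$, the process $\int_0^\cdot h^m\,\dd W^n$ is a finite sum and a continuous function of $(W,W^n)$. So it converges in law, jointly with $W$, to $\int_0^\cdot h^m\,\dd W^\infty$. By Doob's inequality and \eqref{apriori},
\[
\sup_{1\leq n\leq\infty}\E\Big|\int_0^\cdot(h-h^m)\,\dd W^n\Big|_\infty^2\leq\E\int_0^T|h_s-h^m_s|^2\,\dd s\lesssim\frac1m .
\]
Testing against bounded Lipschitz functions and letting first $n$ and then $m$ tend to infinity, we get
\[
(W,Z^n)\Rightarrow(W,Z),\qquad Z:=\frac1{\sqrt{12}}\int_0^\cdot b'(X_s)\,\dd\tilde W_s .
\]

Define a bounded operator on $\cC([0,T])$ by $(\Gamma y)_t:=\int y_{(t-r)^+}\,\eta(\dd r)$, so that $\Gamma Z=\tilde N$. Then $|\Delta^{-1}S^n-\Gamma Z^n|_\infty\lesssim\osc_\Delta(Z^n)$, which tends to $0$ in probability because $(Z^n)$ is tight. By Subsection \ref{sub:solution}, $\cU(N+\Gamma y)$ is a continuous function of $(W,y)$. Hence \eqref{expansion} and the continuous mapping theorem give $(W,V^n)\Rightarrow(W,V)$, where $V:=\cU(N+\tilde N)$.

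Finally, let $F$ be bounded and continuous. We have shown that $\E[\zeta F(V^n)]\to\E[\zeta F(V)]$ when $\zeta$ is a bounded continuous function of $W$. By density in $L^1$, this extends to all bounded $\sigma(W)$-measurable $\zeta$. A bounded $\F$-measurable $\zeta$ may be replaced on both sides by $\E[\zeta\mid W]$, since $V^n$ is a function of $W$, $V$ is a function of $(W,\tilde W)$, and $\tilde W$ is independent of $\F$. The convergence is therefore $\F$-stable.
\end{proof}

\begin{remark}\label{rem:bias}
Estimate \eqref{Pn} holds for any continuous density and any $H$, and shows that $|P^n|_\infty\to0$ almost surely. By \eqref{dec2}, it follows that $\Delta_n^{-1}\mathfrak{B}^n=\cU(\Delta_n^{-1}D^n)\to-\cU(N)$ uniformly on $[0,T]$, almost surely. This recovers the limit of the bias found in \cite{Sauri}.
\end{remark}

\subsection{The fundamental estimate}\label{sub:fund}

\begin{proof}[Proof of Lemma \ref{lem:future}]
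We may assume that $L=1$ and $u<T$. On the first cell, \eqref{Q0} with $\ell=f(\xi+B_u)$ gives $\|Q_{u,u+\Delta}(f(\xi+B))\|_p\lesssim\Delta^{1+\alpha H}$. By Fubini's theorem, the remaining cells contribute $Q_{u+\Delta,T}(g)$, where $g_s:=\E_uf(\xi+B_s)$. We will show that $g$ has a $\cC^2$ version on $(u,\infty)$ with
\begin{equation}\label{gsecond}
\|g''_s\|_p\lesssim(s-u)^{\alpha H-2}.
\end{equation}
This suffices, because \eqref{Q2} and $\alpha H<1$ then yield
\[
\|Q_{u+\Delta,T}(g)\|_p\lesssim\sum_{k\geq1}\Delta^3(k\Delta)^{\alpha H-2}\lesssim\Delta^{1+\alpha H}.
\]

By \eqref{mvn}, for $s>u$ the conditional law of $B_s$ given $\F_u$ is Gaussian, with mean and standard deviation
\[
\mu_s=\int_{-\infty}^u\big[(s-z)^\beta-(-z)_+^\beta\big]\,\dd W_z,\qquad\sigma_s=\frac{(s-u)^H}{\sqrt{2H}} .
\]
For $k\geq1$, the $k$th derivative in $s$ of the kernel is a multiple of $(s-z)^{\beta-k}$, whose norm in $L^2((-\infty,u],\dd z)$ is a multiple of $(s-u)^{H-k}$. By the stochastic Fubini theorem, $\mu$ has a smooth version on $(u,\infty)$, whose derivatives are obtained by differentiating the kernel. These derivatives are Gaussian, so the curve $\gamma_s:=(\xi+\mu_s,\sigma_s)$ satisfies
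\begin{equation}\label{curve}
\|\gamma'_s\|_{2p}\lesssim(s-u)^{H-1},\qquad\|\gamma''_s\|_p\lesssim(s-u)^{H-2}.
\end{equation}

Let $\phi$ be the standard normal density. Then $g_s=\Phi(\gamma_s)$, where
\[
\Phi(x,\sigma):=\int_{\mathbb{R}}f(y)\,\sigma^{-1}\phi\Big(\frac{y-x}{\sigma}\Big)\,\dd y,\qquad x\in\mathbb{R},\ \sigma>0 .
\]
Any partial derivative of order $k\geq1$ in $(x,\sigma)$ of the density $\sigma^{-1}\phi((y-x)/\sigma)$ has the form $\sigma^{-1-k}(q\phi)((y-x)/\sigma)$ with $q$ a polynomial. Its integral in $y$ is zero, since the density has integral one. After differentiating, we may thus replace $f(y)$ by $f(y)-f(x)$, which gives $|\nabla^k\Phi(x,\sigma)|\lesssim\sigma^{\alpha-k}$ for $k=1,2$. By the chain rule,
\[
|g''_s|\lesssim\sigma_s^{\alpha-2}|\gamma'_s|^2+\sigma_s^{\alpha-1}|\gamma''_s| .
\]
In view of \eqref{curve}, both terms are $\mathrm{O}((s-u)^{\alpha H-2})$ in $L^p$. This is \eqref{gsecond}.
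\end{proof}

\end{document}
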